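\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}

\newcommand{\jobs}{\mathcal{J}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\cl}{cl}

\title{Scheduling with Shared Resources:\\ Matroids, Networks, and Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In many shared resources scheduling, jobs run without preemption on identical machines, each job locks one resource, and the makespan is to be minimized.
Deppert, Jansen, Maack, Pukrop, and Rau gave approximation schemes that need either a constant number of machines or additional machines.
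They asked which extensions of the problem admit approximation schemes, and singled out conflict graphs that are cographs.

We answer this question for two broad extensions.
In the first, each running job needs a path through a network of resources with arbitrary capacities.
Assuming $\mathrm{P}\neq\mathrm{NP}$, a minor-closed class of networks admits a PTAS if and only if it has bounded treewidth.
In particular, nested resources of any depth and any capacities admit a PTAS, on any number of machines and without resource augmentation.
The scheme rests on a structure theorem that holds whenever the sets of jobs allowed to run together form a matroid.
We also give a $5/3$-approximation for every matroid.
In the second extension the conflict graph is a cograph.
Here we show that there is no PTAS unless $\mathrm{P}=\mathrm{NP}$, even on five machines.
\end{abstract}

\section{Introduction}

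We study makespan minimization when shared resources restrict which jobs may run together.
An instance $I$ has a set $\jobs$ of $n$ jobs with sizes $p_j\in\mathbb{N}_{>0}$ and a family of \emph{admissible} job sets.
The family is closed under subsets and contains all singletons.
A schedule gives each job a starting time $s_j\geq0$, and the job then runs during $[s_j,s_j+p_j)$.
The schedule is \emph{valid} if the set of running jobs is admissible at all times.
The least makespan $\max_j(s_j+p_j)$ of a valid schedule is denoted by $\opt$.
If at most $m$ jobs ever run together, greedy interval coloring assigns them to $m$ identical machines, so we never specify this assignment.
We consider four kinds of families.
\begin{itemize}
\item \emph{Many shared resources (MSRS).}
The jobs are partitioned into classes.
A set is admissible if it has at most $m$ jobs and at most one from each class.
\item \emph{Resource networks.}
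The resources are the vertices of a directed graph.
Each vertex $v$ has a capacity $c(v)\in\mathbb{N}$, some vertices are \emph{exits}, and each job has an \emph{origin} vertex.
A set is admissible if each of its jobs can be given a path from its origin to an exit so that every vertex $v$ lies on at most $c(v)$ of the paths.
A path may be a single vertex, and the path of a job may change while it runs.
\item \emph{Matroids.}
The admissible sets are the independent sets of a matroid on $\jobs$, given by an independence oracle.
\item \emph{Conflicts.}
A set is admissible if it has at most $m$ jobs, no two of which are adjacent in a given conflict graph.
\end{itemize}
MSRS is the network in which one vertex of capacity $1$ per class points to a single exit of capacity $m$.
More generally, forests directed towards their exits describe \emph{nested resources}, that is, a laminar family of job sets with a capacity for each set.
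Paths are unique in this case.
A limit of $m$ machines can be added to any network by routing all exits into one new exit, which raises the treewidth by at most one.
Every network defines a matroid, namely a gammoid~\cite{Schrijver}.

\subparagraph{State of the Art and Motivation.}
Hebrard et al.~\cite{Hebrard} introduced MSRS to plan satellite downloads and obtained the ratio $2m/(m+1)$; see also~\cite{Strusevich}.
D\'osa et al.~\cite{Dosa} gave a polynomial time approximation scheme (PTAS) for constant $m$.
Deppert et al.~\cite{Deppert} found a $3/2$-approximation, a faster scheme for constant $m$, and a scheme for general $m$ that uses $\lfloor\eps m\rfloor$ additional machines.
They asked whether the additional machines can be avoided and, more broadly, which extensions of MSRS have approximation schemes.

Resources often come in hierarchies: a transfer may need a port, a channel of the switch above it, and a channel of the uplink.
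This leads to nested resources and, when there are alternative routes, to networks.
For general matroids, the closest result we know is a theorem of van den Heuvel and Thomass\'e~\cite{HT}.
It says that if every job set $X$ has total size at most $T$ times its rank, then the jobs can be placed as arcs on a circle of length $T$ so that the arcs through each point are independent.
Unrolling the circle gives a schedule of makespan at most $T+p_{\max}$, and hence a factor of $2$.
Their proof is an existence argument and comes with no polynomial time bound.

MSRS is also the conflict problem~\cite{BakerCoffman} for disjoint unions of cliques.
General conflict graphs admit no PTAS on two machines~\cite{Even}.
Disjoint unions of cliques are among the simplest \emph{cographs}, the graphs built from single vertices by disjoint unions and complete joins.
For unit jobs on cographs, the problem is NP-hard in general and polynomial for constant $m$~\cite{BJ}.
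Its inapproximability for arbitrary sizes is posed as an open question in~\cite{Deppert}.

\subparagraph{Results.}
Section~\ref{sec:53} gives a $5/3$-approximation for every matroid.
Its main tool is a list scheduling algorithm that distributes jobs over several time windows, each with its own matroid, whenever a Hall-type condition holds.

Section~\ref{sec:ptas} gives a PTAS for networks of bounded treewidth.
This covers all nested resources.
The special case of a star is MSRS without additional machines.
The obstacle in~\cite{Deppert} is the set of jobs that are neither big nor small.
Their total size can be made negligible, but they may still fill individual resources.
We use a different size threshold in each part of the time axis and move all jobs below it to parts with a coarser time grid.
The resulting losses in rank telescope, so one short extra window pays for all of them.
This argument works in every matroid.

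Section~\ref{sec:hard} rules out a PTAS for planar networks.
Thus, among minor-closed classes of networks, bounded treewidth is exactly the condition for a PTAS.
The same section rules out a PTAS for cograph conflicts on any fixed number $m\geq5$ of machines.

\subparagraph{Further Related Work.}
Our distribution lemma extends both the matroid partition theorem~\cite{EF} and the restricted assignment case of the rounding theorem of Lenstra, Shmoys, and Tardos~\cite{LST}.
From~\cite{HT} we take the idea of moving jobs so that the span of the running set only grows.
Our termination proof follows the level argument of push--relabel algorithms~\cite{FM}.
The use of different time scales to prevent overlap comes from lower bounds for shop scheduling by Feige and Scheideler~\cite{FS} and by Mastrolilli and Svensson~\cite{MS}.

Matroids also constrain the unit time steps of perpetual schedules in~\cite{MMNS}.
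B\'erczi et al.~\cite{BLRT} study the orthogonal problem in which the jobs assigned to each \emph{machine} must be independent.
For tree-like conflict graphs, see~\cite{BHL}.

\subparagraph{Preliminaries.}
For numbers $x_j$ indexed by jobs, we write $x(X)=\sum_{j\in X}x_j$.
Rounding all starting times down preserves validity, so $\opt$ is an integer.
The rank and closure functions of a matroid are denoted by $r$ and $\cl$.
We put $r(X\mid Y)=r(X\cup Y)-r(Y)$, which is the rank after contracting $Y$.
By submodularity it is non-increasing in $Y$.
If $X$ and $Y$ are disjoint and all jobs of $Y$ are running in a valid schedule, then at most $r(X\mid Y)$ jobs of $X$ are running.
Treewidth, planarity, and minors of a network refer to its underlying undirected graph.

\section{A 5/3-approximation for Matroids}\label{sec:53}

\begin{theorem}\label{thm:53}
For every matroid given by an independence oracle, a valid schedule of makespan at most $\frac53\opt$ can be found in polynomial time.
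\end{theorem}

We first define list scheduling in a matroid, and then show how to find good lists.

\subsection{List Scheduling}

Fix a matroid on $\jobs$, possibly with loops, and a list $j_1,j_2,\dots$ in which a job may have several entries.
Let $F_0(t)=\cl(\emptyset)$ for $t\geq0$.
Entry $a$ starts at
\[
s_a=\inf\{t\geq0 : j_a\notin F_{a-1}(t)\},
\]
which is $\infty$ if $j_a$ is a loop.
We then set
\[
F_a(t)=\begin{cases}\cl(F_{a-1}(t)\cup\{j_a\})&\text{if }t<s_a+p_{j_a},\\ F_{a-1}(t)&\text{otherwise.}\end{cases}
\]
The sets $F_a(t)$ change only at completion times, so the schedule is computable in polynomial time.

\begin{lemma}\label{lem:list}
\textup{(i)} Among the first $a$ entries, those running at time $t$ belong to distinct jobs, and these jobs form a basis of $F_a(t)$.
\textup{(ii)} Inserting an entry anywhere in the list does not decrease the starting time of any other entry.
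\end{lemma}
\begin{proof}
By induction, $F_a$ is a right-continuous step function with $F_a(t)\supseteq F_a(t')$ for $t\leq t'$.
Hence $j_a\in F_{a-1}(t)$ if and only if $t<s_a$.
So passing from $F_{a-1}(t)$ to $F_a(t)$ raises the rank by one if entry $a$ runs at time $t$, and changes nothing otherwise.
This proves (i).

For (ii), suppose that $F(t)\subseteq F'(t)$ for all $t$, and apply the rule above to both functions with the same job.
The job starts no earlier for $F'$ than for $F$, so the inclusion persists.
An inserted entry only enlarges the current sets, and (ii) follows by induction along the rest of the list.
\end{proof}

\subsection{Distributing Jobs over Windows}

In the next lemma, $B$ is a set of jobs that start at time $0$, and the margin $g_j$ forces job $j$ to start early.
Section~\ref{sec:ptas} needs only the case $B=\emptyset$, $g=0$.

\begin{lemma}[Distribution]\label{lem:dist}
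Let $M_1,\dots,M_K$ be matroids on $\jobs$ with rank functions $r_1,\dots,r_K$, and let $H_1,\dots,H_K>0$.
Let $B\subseteq\jobs$ be independent in every $M_i$, put $B_t=\{b\in B: p_b>t\}$, and let $0\leq g_j\leq p_j$ for $j\notin B$.
Suppose that
\begin{equation}\label{eq:hall}
p(X)+K g(X)\leq\sum_{i=1}^K\int_0^{H_i}r_i(X\mid B_t)\,dt\qquad\text{for all }X\subseteq\jobs\setminus B.
\end{equation}
Then one can find in polynomial time a partition $\jobs\setminus B=J_1\cup\dots\cup J_K$ and, for each $i$, a schedule of $B\cup J_i$ that is valid for $M_i$, starts the jobs of $B$ at $0$, and starts each $j\in J_i$ before $H_i-g_j$.
\end{lemma}

\subparagraph*{Algorithm: \texttt{Distribute}}
\begin{step}
Give each job $j\notin B$ the level $\lambda_j=1$.
\end{step}
\begin{step}\label{step:lists}
Job $j$ has copies numbered $1,\dots,\lambda_j$, and the last is its \emph{top copy}.
Copy $h$ belongs to the list $i\in\{1,\dots,K\}$ with $i\equiv h\pmod K$.
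List $i$ consists of $B$, followed by its copies in order of decreasing number.
Ties are broken by a fixed order of the jobs.
Schedule list $i$ in $M_i$.
Call a copy of $j$ in this list \emph{late} if it starts at or after $H_i-g_j$.
\end{step}
\begin{step}
If some top copy is late, let $j$ be its job.
If $\lambda_j>nK$, stop and report failure.
Otherwise increase $\lambda_j$ by one and return to Step~\ref{step:lists}.
\end{step}
\begin{step}
If no top copy is late, delete all other copies and output the resulting list schedules.
\end{step}

\subparagraph*{Algorithm Correctness.}
\begin{proof}[Proof of Lemma~\ref{lem:dist}]
There are at most $n^2K$ level increases, so the running time is polynomial whether or not~\eqref{eq:hall} holds.
By Lemma~\ref{lem:list}, any output has the required properties, because deleting entries delays no other entry.
It remains to show that failure contradicts~\eqref{eq:hall}.

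We use two facts about late copies.
First, the loop only inserts entries, so a late copy stays late.
Thus every copy that is not a top copy is late.
Second, suppose that entry $a$ of list $i$ is a late copy of $j$.
Since $g_j\leq p_j$, it ends at or after $H_i$.
Therefore $j\in F_{a'}(t)$ for all $a'\geq a$ and $t<H_i$, and any copy of $j$ further back in the list starts at or after $H_i$.
So the late copies of $j$ in list $i$ together run for at most $g_j$ time within $[0,H_i)$.

Suppose that the algorithm fails at job $j^*$.
There are at most $n-1$ other jobs.
Hence, for some $h\in\{0,K,\dots,(n-1)K\}$, no job has its level in $\{h+1,\dots,h+K\}$.
Let $X=\{j:\lambda_j>h\}$, which contains $j^*$.
In list $i$, consider the prefix formed by $B$ and the copies with number above $h$, and let $F(t)$ be the set obtained at the end of this prefix.
All copies in the prefix belong to jobs of $X$.
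Every job of $X$ has a copy there with number in $\{h+1,\dots,h+K\}$, and this copy is late.
Consequently $F(t)=\cl(B_t\cup X)$ for all $t<H_i$.

By Lemma~\ref{lem:list}(i), exactly $r_i(X\mid B_t)$ copies from the prefix run at each time $t<H_i$.
So the right side of~\eqref{eq:hall} is the total time that these copies run within the $K$ windows.
The late copies of a job $j$ contribute at most $Kg_j$.
Its top copy, if not late, contributes at most $p_j$.
The top copy of $j^*$ is late, so the total is at most $p(X)+Kg(X)-p_{j^*}$.
This contradicts~\eqref{eq:hall}.
\end{proof}

With $K=1$, $B=\emptyset$, and $g=0$, the lemma achieves in polynomial time the bound $T+p_{\max}$ implied by~\cite{HT}.
The set $B$ and the margins let us go below the factor $2$.

\begin{proof}[Proof of Theorem~\ref{thm:53}]
For an integer guess $T\geq p_{\max}$, let
\[
K=1,\qquad H_1=\tfrac43T,\qquad B=\{j:p_j>\tfrac23T\},\qquad g_j=\max\{0,p_j-\tfrac13T\}.
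\]
Reject $T$ if $B$ is dependent or \texttt{Distribute} fails.
Otherwise the jobs of $B$ end by $T$, and each other job ends before $\frac43T-g_j+p_j\leq\frac53T$.
We show that no $T\geq\opt$ is rejected.
Binary search then finds an accepted guess $T\leq\opt$.

Fix a valid schedule within $[0,T)$.
Each $b\in B$ runs throughout $[T/3,p_b)$, so $B$ is independent.
Let $X\subseteq\jobs\setminus B$.
At a time $t\geq T/3$, at most $r(X\mid B_t)$ jobs of $X$ run.
Since $B_t=\emptyset$ for $t\geq T$, we get
\[
p(X)\leq\frac T3\,r(X)+\int_{T/3}^{T}r(X\mid B_t)\,dt=\int_{T/3}^{4T/3}r(X\mid B_t)\,dt.
\]
Each $j\in X$ either covers the middle third $[T/3,2T/3)$ or avoids one of the outer thirds.
In both cases it spends at least $g_j$ time in the middle third, where all of $B$ is running.
Hence
\[
g(X)\leq\frac T3\,r(X\mid B)=\int_0^{T/3}r(X\mid B_t)\,dt.
\]
The sum of the two inequalities is~\eqref{eq:hall}.
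\end{proof}

\section{An Approximation Scheme}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
For every fixed $\tau\geq1$, scheduling in resource networks of treewidth at most $\tau$ admits a PTAS.
For $0<\eps\leq1/2$, its running time is $n^{\tau(1/\eps)^{\Oh(1/\eps)}}|I|^{\Oh(1)}$.
In particular, there is a PTAS for nested resources of arbitrary depth and capacities, with the number of machines part of the input.
\end{theorem}

We first show that, in any matroid, a near-optimal schedule can be described using a fixed sequence of constantly many time cells.
For networks of bounded treewidth, a dynamic program finds such a description.

\subsection{Simplification}

\subparagraph{Cells.}
Fix an integer $k\geq4$ and a makespan guess $T$.
For $a=1,\dots,k$, \emph{region} $a$ is the interval $[(a-1)T/k,\,aT/k)$.
We cut it into $k^{2a}$ cells of length
\[
u_a=T/k^{2a+1}.
\]
We add two kinds of extra cells to this sequence.
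Between consecutive regions there is a \emph{bridge} of length $T/k^2$.
At the front there is a \emph{spare cell} of length $u_0=T/k$, which we regard as region $0$.
Altogether there are $K\leq2k^{2k}$ cells.
If cell $i$ has length $\ell_i$, its \emph{width} is $w_i=(1+4/k)\ell_i$.
Then
\begin{equation}\label{eq:width}
\sum_i w_i\leq(1+4/k)(1+2/k)T.
\end{equation}

\subparagraph{Plans.}
A \emph{plan} treats each job $j$ in one of two ways.
It either \emph{pins} $j$ to consecutive cells of total width at least $p_j$, or \emph{places} $j$ in a single cell $i$ with $p_j\leq w_i/k$.
The demand $d_i(j)$ is $w_i$ if $j$ is pinned to cell $i$, it is $p_j$ if $j$ is placed there, and it is $0$ otherwise.
The plan is \emph{feasible} if
\begin{equation}\label{eq:plan}
d_i(X)\leq w_i\,r(X)\qquad\text{for every cell $i$ and every }X\subseteq\jobs.
\end{equation}

\begin{theorem}[Structure]\label{thm:structure}
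The following holds for every matroid.
\begin{enumerate}
\item[\textup{(i)}] A feasible plan can be turned in polynomial time into a valid schedule of makespan at most $(1+1/k)\sum_iw_i$.
\item[\textup{(ii)}] If $\opt\leq T$, then a feasible plan exists.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
Let $P_i$ be the set of jobs pinned to cell $i$.
By~\eqref{eq:plan}, it is independent.
For a set $X$ of jobs placed in cell $i$, applying~\eqref{eq:plan} to $X\cup P_i$ gives $p(X)\leq w_i\,r(X\mid P_i)$.
Apply Lemma~\ref{lem:dist} to the placed jobs, with one window of length $w_i$ and with $P_i$ contracted.
All these jobs start before $w_i$, so they end by $(1+1/k)w_i$.
They can run alongside all of $P_i$.

Give cell $i$ a time interval of length $(1+1/k)w_i$ and concatenate these intervals.
Each pinned job starts at the beginning of its first cell and ends no later than its last cell does.
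\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Fix a valid schedule within $[0,T)$.

\emph{Pinned jobs.}
Suppose that a boundary between two regions lies strictly between the start and the end of job $j$.
Pin $j$ to the bridges at all such boundaries, and to all cells of regions $1,\dots,k$ that its execution interval contains.
These cells are consecutive.
The job loses at most two partial cells, of total length at most $2u_1\leq T/k^2$, and it gains at least one bridge.
So the total width is at least $p_j$.

Every other job $j$ runs inside one region $a\geq1$.
If $p_j>ku_a$, pin it to the cells that its execution interval contains.
Their total width is at least $(1+4/k)(1-2/k)p_j\geq p_j$.

Let $P_i$ be the set of jobs pinned to cell $i$.
For the spare cell it is empty.
For any other cell, its jobs run simultaneously in the fixed schedule, so it is independent.

\emph{Remaining jobs.}
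Let $L_a$ be the set of unpinned jobs in region $a$, and let $L=L_1\cup\dots\cup L_k$.
A job of $L_a$ has size at most $ku_a=u_{a-1}/k$.
It may therefore be placed in any cell of regions $0,\dots,a-1$.
For $X\subseteq L$, write $X_{>a}=X\cap(L_{a+1}\cup\dots\cup L_k)$.
For a cell $i$ of region $a\in\{0,\dots,k\}$, define a matroid $M_i$ on $L$ by
\[
r_i(X)=r(X_{>a}\mid P_i).
\]
That is, we contract $P_i$ and turn the jobs of $L_1\cup\dots\cup L_a$ into loops.
Bridges receive no further jobs and are left out of the sums below.
We claim that
\begin{equation}\label{eq:telescope}
p(X)\leq\sum_i\ell_i\,r_i(X)\qquad\text{for all }X\subseteq L.
\end{equation}

Let $t$ be a time in a cell $i$ of region $a\geq1$, and let $Z_t$ be the set of jobs of $X$ running at time $t$.
Then $Z_t\subseteq X_{>a-1}$, and all of $P_i$ is running.
Hence
\begin{align*}
|Z_t|\leq r(X_{>a-1}\mid P_i)
&=r(X_{>a}\mid P_i)+r(X_{>a-1}\mid X_{>a}\cup P_i)\\
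&\leq r_i(X)+r(X_{>a-1})-r(X_{>a}).
\end{align*}
Integrate over $t\in[0,T)$.
The left side gives $p(X)$.
The first term on the right gives the terms of~\eqref{eq:telescope} for regions $1,\dots,k$.
All these regions have length $T/k$, so the rank differences give
\[
\frac Tk\sum_{a=1}^k\bigl(r(X_{>a-1})-r(X_{>a})\bigr)=\frac Tk\,r(X).
\]
This is the term of the spare cell, and~\eqref{eq:telescope} follows.

\emph{Feasibility.}
Apply Lemma~\ref{lem:dist} to $L$ with the matroids $M_i$, with $H_i=\ell_i$, $B=\emptyset$, and $g=0$.
Place the jobs of $J_i$ in cell $i$.
None of them is a loop of $M_i$, so each has size at most $\ell_i/k$.
Their schedule therefore ends by $(1+1/k)\ell_i\leq w_i$.
Let the jobs of $P_i$ run alongside it throughout $[0,w_i)$.
The running set is always independent in the original matroid, and each job $j$ runs for time $d_i(j)$.
This implies~\eqref{eq:plan}.
\end{proof}

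\subsection{Dynamic Program}

Now let the matroid come from a network, and assume that $T$ and all widths are integers.
A \emph{flow for cell $i$} assigns a non-negative integer to every arc.
Let $\mathrm{in}_i(v)$ be the flow entering $v$ plus the demands $d_i(j)$ of the jobs with origin $v$.
Let $\mathrm{out}_i(v)$ be the flow leaving $v$.
We require
\begin{equation}\label{eq:flow}
\mathrm{out}_i(v)\leq\mathrm{in}_i(v)\leq w_i\,c(v),\qquad\text{with }\mathrm{out}_i(v)=\mathrm{in}_i(v)\text{ unless $v$ is an exit.}
\end{equation}

\begin{lemma}\label{lem:flow}
A plan is feasible if and only if every cell has a flow.
In that case the flows can be chosen with $\mathrm{in}_i(v)\leq nT$ for all $i$ and $v$.
\end{lemma}
\begin{proof}
For $Y\subseteq\jobs$, let $\kappa(Y)$ be the least total capacity of a vertex set that meets every path from an origin of $Y$ to an exit.
We use the integral max-flow min-cut theorem twice.
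It gives
\[
r(X)=\min_{Y\subseteq X}\bigl(|X\setminus Y|+\kappa(Y)\bigr),
\]
and it shows that cell $i$ has a flow if and only if $d_i(Y)\leq w_i\kappa(Y)$ for all $Y$.
This condition follows from~\eqref{eq:plan} because $r(Y)\leq\kappa(Y)$.
Conversely, it implies~\eqref{eq:plan} because $d_i(X)\leq w_i|X\setminus Y|+d_i(Y)$ for $Y\subseteq X$.
After removing flow cycles, we have $\mathrm{in}_i(v)\leq d_i(\jobs)\leq nw_i\leq nT$.
\end{proof}

\begin{lemma}\label{lem:dp}
Given a tree decomposition of width $\tau\geq1$, one can find a feasible plan, or decide that none exists, in time $(nT+1)^{\Oh(K\tau)}|I|^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Use a nice tree decomposition with empty root and leaf bags in which every arc is introduced exactly once, at a bag containing its ends~\cite[Chapter~7]{Cygan}.
Likewise, introduce every job exactly once, at a bag containing its origin.

A state of a node lists partial values $\mathrm{in}_i(v),\mathrm{out}_i(v)\in\{0,\dots,nT\}$ for all cells $i$ and all vertices $v$ of the bag.
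There are at most $(nT+1)^{2K(\tau+1)}$ states.
We keep a state if it results from choices for the jobs and arcs introduced in the subtree such that~\eqref{eq:flow} and the bound $nT$ hold at all vertices forgotten in the subtree.
The states are computed bottom-up.
\begin{itemize}
\item A newly introduced vertex has all values $0$.
\item For a job, try each of the at most $K^2+K$ ways to pin or place it, and add its demands at its origin.
\item For an arc, try all flow vectors in $\{0,\dots,nT\}^K$, and add them at its two ends.
\item When a vertex is forgotten, check~\eqref{eq:flow} for it and drop its values.
\item At a join node, add a state of one child to a state of the other.
\end{itemize}
States with a value above $nT$ are discarded.
All arcs and jobs at a vertex are introduced before it is forgotten.
So, by Lemma~\ref{lem:flow}, the root keeps a state exactly if a feasible plan exists.
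Backtracking recovers the plan.
\end{proof}

\subsection{Algorithm and Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Assume $n\geq2$.
Let $k=\lceil16/\eps\rceil$, and round all sizes up to multiples of $\Delta=p_{\max}/(kn)$.
In a valid schedule, a job can be lengthened by $x$ if all jobs that start at or after its end are delayed by $x$.
So the rounding raises the optimum by at most $n\Delta\leq\opt/k$.
In units of $\Delta$, the sizes are now integers of value at most $kn$, and the optimum is an integer of value at most $kn^2$.

Compute a tree decomposition of width at most $\tau$~\cite{Bodlaender}.
Try $T=1,\dots,kn^2$ in increasing order.
For each guess, multiply $T$ and the sizes by $k^{2k+2}$, which makes the widths integral, and apply Lemma~\ref{lem:dp}.
By Theorem~\ref{thm:structure}(ii), the first successful guess is at most the rounded optimum.
By Theorem~\ref{thm:structure}(i) and~\eqref{eq:width}, we obtain a schedule for the original jobs with makespan at most
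\[
(1+1/k)^2(1+2/k)(1+4/k)\opt\leq e^{8/k}\opt\leq(1+\eps)\opt.
\]
Independence is tested by a maximum flow computation.
After scaling we have $nT\leq k^{2k+3}n^3$, and $K\leq2k^{2k}$.
This gives the stated running time.
\end{proof}

\section{Inapproximability Results}\label{sec:hard}

\subsection{Planar Networks}

\begin{theorem}\label{thm:planar}
For planar resource networks, it is NP-hard to decide whether $\opt\leq45$.
Hence no ratio below $46/45$ is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Satisfiability is NP-hard for formulas with a planar variable--clause incidence graph in which each clause has two or three variables, and each variable occurs in exactly three clauses, twice positively and once negatively~\cite{Dahlhaus}.
A variable shares a clause with at most six others.
So we can greedily choose colors $\chi(x)\in\{1,\dots,7\}$ that differ within every clause.

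For each variable $x$, create four \emph{ports} $x_1,\dots,x_4$.
The ports $x_1,x_3$ get the number $3\chi(x)$, and $x_2,x_4$ get the number $3\chi(x)+1$.
A port $y$ with number $a$ is an exit of capacity $1$.
It comes with a second exit $y'$ of capacity $1$ and a vertex $y''$ of capacity $2$ with arcs to $y$ and $y'$.
Two \emph{blockers} of size $45-a$ have origin $y''$.
Two jobs of sizes $a$ and $a-1$ have origin $y$.

Each clause is a vertex of capacity $1$ and the origin of one job of size $2$.
Suppose that $x$ occurs positively in $C_1,C_3$ and negatively in $C_2$.
For $h=1,2,3$, add arcs from $C_h$ to the pair $x_h,x_{h+1}$.
The network is planar.
Indeed, the paths $C_1x_2C_2$ and $C_2x_3C_3$ can be drawn along the three former edges of $x$, and all other new vertices lie in pendant trees.

Suppose that the formula is satisfiable.
At a port $y$ with number $a$, start the blockers at $0$ and $a$, the job of size $a-1$ at $0$, and the job of size $a$ at $45-a$.
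A blocker uses $y'$ whenever it runs without the other.
Then $y$ is free during $[a-1,a)$.
Each clause picks a variable $x$ that satisfies it and runs its job during $[3\chi(x)-1,3\chi(x)+1)$, using the corresponding pair of ports.
The chosen pairs are disjoint, so the schedule is valid.

Conversely, take a valid schedule of makespan at most $45$ with integral starting times, and fix the paths in each unit time slot.
At a port $y$ with number $a$, both blockers run during $[a,45-a)$, so one of them occupies $y$.
This interval is non-empty, as $a\leq22$.
Since $2a-1>a$, one job with origin $y$ lies in $[0,a)$ and the other in $[45-a,45)$.
Thus clause jobs can use $y$ in only one slot, and this slot ends at time $1$, $a$, $46-a$, or $45$.

Among all these values, over all ports, the only consecutive pairs are $\{3\chi,3\chi+1\}$ and $\{45-3\chi,46-3\chi\}$ for a color $\chi$.
So each clause job uses two ports of the same color, and hence the pair belonging to one of its literals.
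No port serves two clause jobs, and the negative pair of a variable meets both positive pairs.
Setting $x$ to false exactly if its negative pair is used therefore satisfies the formula.
\end{proof}

A minor-closed class of unbounded treewidth contains all planar graphs~\cite{RS}.
Theorems~\ref{thm:ptas} and~\ref{thm:planar} thus give a dichotomy.

\begin{corollary}
Assume $\mathrm{P}\neq\mathrm{NP}$, and let $\mathcal{G}$ be a minor-closed class of graphs.
Scheduling in resource networks from $\mathcal{G}$ admits a PTAS if and only if $\mathcal{G}$ has bounded treewidth.
\end{corollary}

\subsection{Cographs}

\begin{theorem}\label{thm:cograph}
For every fixed $m\geq5$ there is an $\eps>0$ such that scheduling with conflicts on $m$ machines is NP-hard to approximate within $1+\eps$, even if the conflict graph is a cograph and the sizes are polynomially bounded.
\end{theorem}

The conflict graph will have two main components with no edges between them.
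They interact only through the limit on the number of machines.
We encode letters by sets of time scales, and show that a short schedule must work on the same letter in both components almost all the time.

We use the following result of Feige~\cite{Feige}.
Consider CNF formulas with three distinct variables per clause and exactly five occurrences per variable.
For some constant $\gamma>0$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a $\gamma$-fraction of the clauses.
Let $N$ be the number of variables.
Repeat every clause $\rho=\lceil3/\gamma\rceil$ times, and treat the copies as different clauses.
Now either the formula is satisfiable, or every assignment violates at least $5N$ clauses.
We fix the constants
\[
\mu=5\rho(15\rho+1),\qquad Q=40\mu^3,\qquad\eps=\frac1{40m\mu}.
\]

\subparagraph{Letters and Containers.}
Two clauses \emph{clash in $x$} if they contain the variable $x$ with opposite signs.
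There is a letter $[C]$ for each clause $C$, and a letter $[C,C']$ for each unordered pair of clauses that clash in some variable.
The \emph{item} of $C$ is the set consisting of $[C]$ and all letters $[C,C']$.
The \emph{bin} of a variable $x$ is the multiset sum of the items of the clauses containing $x$, with one copy of $[C,C']$ removed for each pair that clashes in $x$.
Exactly one copy of such a letter remains in this bin.

Every letter occurs at least three times in the bins and at most twice in the items.
Add one-letter items until each letter occurs equally often in bins and in items.
We call bins and items \emph{containers}, and speak of the bin side and the item side.
A container holds at most $\mu$ letter occurrences.
Both sides have the same number $S\leq\mu N$ of occurrences.

\subparagraph{Scales.}
Let $d=\lceil\log_2S\rceil$ and $q=4^Q$.
Greedily choose words in $\{1,\dots,q\}^d$ that pairwise agree in at most $d/Q$ positions.
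Each chosen word excludes at most $2^dq^{d-d/Q}=q^d/2^d$ words.
So we obtain at least $2^d\geq S$ words, in polynomial time, and give each letter its own word.
Identify the pairs of a position and a symbol with the \emph{scales} $1,\dots,dq$.
Then each letter has $d$ scales, and two different letters share at most $d/Q$ scales.

\subparagraph{Jobs and Conflicts.}
A \emph{beat} of scale $f$ consists of a \emph{long} job of size $2Q^f$ and a \emph{short} job of size $Q^f$.
For each letter occurrence and each scale $f$ of its letter, create $Q^{dq-f}$ beats of scale $f$.
The long jobs of one occurrence have total size $\Lambda=2dQ^{dq}$, and each of its scales contributes $\Lambda/d$.
A container with $h$ occurrences also gets an \emph{umbrella} job of size $h\Lambda$.
Finally, add $m-5$ jobs of size $T=S\Lambda$ that have no conflicts.

Two jobs on the same side conflict if they belong to different containers, or to different beats of the same container.
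There are no other conflicts.
Thus a container is the disjoint union of its umbrella and the join of its beats, and a side is the join of its containers.
So the conflict graph is a cograph.
Since $Q$ and $q$ are constants and $d=\Oh(\log N)$, the number of jobs and their sizes are polynomial in $N$.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then $\opt\leq T$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and assign each clause to a variable that satisfies it.
No two clauses assigned to $x$ clash in $x$, so the multiset sum of their items is contained in the bin of $x$.
The letters left over in all bins are exactly those of the one-letter items.
Hence both sides can be written as the same sequence of $S$ letters, with every container forming a consecutive block.

Give each position of this sequence time $\Lambda$, and let each umbrella cover its block.
At each position, run the long jobs back to back, in the same order of scales on both sides.
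A short job runs during the first half of its long job on the bin side, and during the second half on the item side.
No conflicting jobs overlap.
At any time there run two umbrellas, two long jobs, one short job, and the $m-5$ additional jobs.
\end{proof}

\begin{lemma}\label{lem:no}
If $\opt\leq(1+\eps)T$, then some assignment violates at most $3N$ clauses.
\end{lemma}
\begin{proof}
Fix a valid schedule within $[0,(1+\eps)T)$.
Consider the umbrellas of each side, the long jobs of each side, and each additional job on its own.
These are $m-1$ cliques, each of total size $T$.
Call a time \emph{good} if a job from each of these cliques and some short job are running, and \emph{bad} otherwise.

The times at which one of the cliques is idle have measure at most $(m-1)\eps T$.
At most two short jobs run at such times, and at most one at any other time.
The short jobs have total size $T$.
So the good times have measure at least $T-2(m-1)\eps T$, and the bad times have measure at most $2m\eps T$.

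At a good time, the running long job of each side determines the \emph{active} beat and the active letter occurrence of that side.
The running umbrella belongs to the same container.
Exactly one short job runs, and it belongs to one of the two active beats.

\begin{claim}\label{cl:scales}
The good times at which the two active beats have different scales have measure at most $8m\eps T+8T/Q$.
\end{claim}

By symmetry, it suffices to prove half of this bound for the times at which the bin side has the larger scale.
Each such time lies in the long job of an item-side beat $\beta$ that overlaps the long job of a bin-side beat $\alpha$ of larger scale.
For each such $\beta$, fix one such $\alpha$.
We bound the total size of the long jobs of these beats $\beta$.

First consider those $\beta$ whose long job has, in its interior, one of the four endpoints of the jobs of $\alpha$.
There are at most four of them for each $\alpha$.
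Each is shorter than $\alpha$ by a factor of at least $Q$, so together they contribute at most $4T/Q$.

For any other $\beta$, the long job of $\beta$ lies within the long job of $\alpha$.
Moreover, the short job of $\alpha$ runs either throughout the long job of $\beta$ or at no time during it.
Let $s$ be the size of the short job of $\beta$.
In the first case, the short job of $\beta$ runs only at bad times.
Indeed, at a good time the long job of $\beta$ would run too, and with it a second short job.
In the second case, a time in the long job of $\beta$ can be good only if the short job of $\beta$ is running.
So at least $s$ of these $2s$ time units are bad.

In both cases, jobs of $\beta$ run during bad times of measure at least $s$.
Different item-side beats never run simultaneously.
Hence these long jobs have total size at most $2\cdot2m\eps T$, and Claim~\ref{cl:scales} follows.

\begin{claim}\label{cl:letters}
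The good times at which the active beats have the same scale but different letters have measure at most $2\mu^2T/Q$.
\end{claim}

Two fixed occurrences of different letters account for at most $(d/Q)(\Lambda/d)=\Lambda/Q$ such time.
They account for none unless their umbrellas overlap.
Charge each overlapping pair of umbrellas to one that ends first.
No umbrella is charged twice, so there are at most $2S$ such pairs.
Each gives at most $\mu^2$ pairs of occurrences, and Claim~\ref{cl:letters} follows.

\medskip
Call a time \emph{matched} if it is good and the two active letters are equal.
By the two claims, the unmatched times have measure at most
\[
\Bigl(10m\eps+\frac{8+2\mu^2}{Q}\Bigr)T\leq\frac{T}{2\mu}\leq\frac{N\Lambda}{2}.
\]
Call a clause \emph{clean} if the umbrella of its item contains less than $\Lambda/2$ unmatched time and has no endpoint of a bin umbrella in its interior.
The item umbrellas are disjoint.
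So at most $N$ clauses fail the first condition, and at most $2N$ fail the second.

The umbrella of a clean clause $C$ contains a matched time.
It therefore lies within the umbrella of a single bin, say that of the variable $x(C)$.
If the item of $C$ has $h$ letters, its umbrella contains more than $(h-\frac12)\Lambda$ matched time.
Each of the $h$ letters accounts for at most $\Lambda$ of this time, so each accounts for more than $\Lambda/2$.
During that time the same letter is active in the bin of $x(C)$.
In particular, this bin contains $[C]$, so $x(C)$ occurs in $C$.

Suppose that two clean clauses $C,C'$ with $x(C)=x(C')=x$ clash in $x$.
Then $[C,C']$ is active in the bin of $x$ for more than $\Lambda$ time.
This is impossible, since the bin holds only one copy of this letter.
So we can set the variables such that $x(C)$ satisfies $C$ for every clean clause $C$.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} show that it is NP-hard to distinguish $\opt\leq T$ from $\opt>(1+\eps)T$.
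This proves Theorem~\ref{thm:cograph}.
Since $m$ is fixed, allowing $\lfloor\eps m\rfloor$ additional machines makes no difference for small $\eps$.
Thus neither approximation scheme of~\cite{Deppert} extends to cographs unless $\mathrm{P}=\mathrm{NP}$.

\section{Conclusion}

Nested resources and cographs both generalize MSRS along a tree, but only the former admit a PTAS.
The exchange property of matroids lets short jobs be moved to a fixed time grid at almost no cost.
Cographs can enforce patterns on logarithmically many time scales, which is enough to encode a formula on five machines.

Several questions remain.
The best ratio for general matroids lies between $46/45$ and $5/3$.
The exponent of $n$ in Theorem~\ref{thm:ptas} depends on $\eps$, and we do not know whether this is necessary for nested resources of unbounded depth.
For cographs, our reduction leaves open the cases of two, three, and four machines, and its gap is very small.

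\end{document}
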